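\documentclass[12pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks,breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[section]
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title{An Odd-Girth Bound for Defective List Edge Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $d$-defective list chromatic index $\ch'_d(G)$ of a loopless multigraph $G$ is the least $k$ such that the edges can be colored from arbitrary lists of size $k$ with no color appearing more than $d$ times at a vertex. For every odd $d\ge3$ and every non-bipartite $G$ with maximum degree $\Delta(G)$ and odd girth $g_0(G)$, we prove that
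\[
\ch'_d(G)\le\left\lceil\frac{g_0(G)\Delta(G)-1}{dg_0(G)-1}\right\rceil.
\]
Chen and Fiujlaali obtained this bound when all lists are equal, and their ring multigraphs attain it for every maximum degree and odd girth. We also prove a local form, which involves only the degree sums along odd cycles. Both follow from a sufficient condition for splitting the vertices of $G$ so as to obtain a bipartite multigraph of small maximum degree. The same condition yields the sharp Vizing-type bound $\ch'_d(G)\le\lceil\Delta(G)/d+\mu(G)/d^2\rceil$, where $\mu(G)$ is the maximum multiplicity, and it determines $\ch'_d(G)$ when $G$ has no small odd cut.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a loopless multigraph with maximum degree $\Delta(G)$ and maximum edge multiplicity $\mu(G)$. When $G$ is not bipartite, we write $g_0(G)$ for its \textit{odd girth}, the minimum length of an odd cycle. An edge coloring is \textit{$d$-defective} if no vertex meets more than $d$ edges of one color, and $\chi'_d(G)$ is the minimum number of colors in such a coloring. We call $G$ \textit{$(k,d)$-edge choosable} if, whenever each edge is given a list of $k$ colors, some $d$-defective edge coloring takes the color of each edge from its list. The smallest such $k$ is the \textit{$d$-defective list chromatic index} $\ch'_d(G)$. Clearly $\ch'_d(G)\ge\chi'_d(G)\ge\lceil\Delta(G)/d\rceil$.

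All three quantities coincide when $d$ is even~\cite{hilton2001,amini2007}. By Galvin's theorem~\cite{galvin1995}, they also coincide when $G$ is bipartite; see~\cite[Section~4]{wdowinski2023}. This leaves odd $d$ and non-bipartite $G$. For $d\ge3$, our main result gives the best possible bound in terms of the maximum degree and the odd girth.

\begin{theorem}\label{main}
If $d\ge3$ is odd and $G$ is a loopless non-bipartite multigraph, then
\[
\ch'_d(G)\le\left\lceil\frac{g_0(G)\Delta(G)-1}{dg_0(G)-1}\right\rceil.
\]
Equality is attained for every odd $d\ge3$, every odd $g_0\ge3$, and every $\Delta\ge2$.
\end{theorem}

The closest earlier result is the same inequality without lists.

\begin{theorem}[Chen and Fiujlaali~\cite{chen2026}]\label{cf}
If $d\ge1$ is odd and $G$ is a loopless non-bipartite multigraph, then
$
\chi'_d(G)\le\left\lceil\frac{g_0(G)\Delta(G)-1}{dg_0(G)-1}\right\rceil.
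$
\end{theorem}

The case $d=1$ of Theorem~\ref{cf} is due to Goldberg (see~\cite{goldberg1984}), and the case $g_0(G)=3$ to Aboulker, Aubian, and Huang~\cite{aboulker2022}. The latter authors conjectured that their bound remains true for lists, and this is the case $g_0(G)=3$ of Theorem~\ref{main} when $d\ge3$. For $d=1$ and $g_0(G)=3$, the list bound is a theorem of Borodin, Kostochka, and Woodall~\cite{borodin1997}. For odd $d\ge3$, the result for even defects gives $\ch'_d(G)\le\lceil\Delta(G)/(d-1)\rceil$, which Wdowinski~\cite{wdowinski2023} refined by a density term. Kahn's theorem~\cite{kahn2000} gives asymptotic bounds as the number of colors tends to infinity.

We obtain Theorem~\ref{main} from a stronger bound, in which a vertex of large degree matters only through the odd cycles containing it, apart from the unavoidable term $\lceil\Delta(G)/d\rceil$.

\begin{theorem}\label{local}
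If $d\ge3$ is odd and $G$ is a loopless non-bipartite multigraph, then
\[
\ch'_d(G)\le\max\left\{\left\lceil\frac{\Delta(G)}d\right\rceil,\
\max_C\left\lceil\frac{\sum_{v\in V(C)}d_G(v)-1}{d|V(C)|-1}\right\rceil\right\},
\]
where $C$ ranges over the odd cycles of $G$.
\end{theorem}

The proof of Theorem~\ref{cf} removes regular factors and uses the Goldberg--Seymour theorem~\cite{chen2025}. These steps assign fixed colors to the parts of a decomposition, and so they do not apply to lists. We instead reduce the problem to a bipartite multigraph. A \textit{$(k,d)$-detachment} of $G$ is a multigraph of maximum degree at most $k$ obtained by replacing each vertex $v$ with $d$ copies and attaching each edge at $v$ to one of these copies. Call a set $X\subseteq V(G)$ \textit{$(k,d)$-heavy} if $|X|$ is odd and
\begin{equation}\label{eq:heavy}
2|E(G[X])|\ge k(d|X|-3)+4
\qquad\text{and}\qquad
\sum_{v\in X}d_G(v)\ge k(d|X|-1)+2.
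\end{equation}

\begin{theorem}\label{detach}
Let $d\ge3$ be odd, let $k\ge1$, and let $G$ be a loopless multigraph with $\Delta(G)\le kd$. If $G$ has no $(k,d)$-heavy set, then $G$ has a bipartite $(k,d)$-detachment, and hence $\ch'_d(G)\le k$.
\end{theorem}

Passing from an orientation to a bipartite multigraph and applying Galvin's theorem is a known method; see Wdowinski~\cite{wdowinski2023}. Thomassen~\cite{thomassen2020} and Hasanvand~\cite{hasanvand2019} used orientations modulo $k$ to factorize highly edge-connected graphs. We combine these ideas, with the theorem of Lov\'asz, Thomassen, Wu, and Zhang~\cite{lovasz2013} as the main tool. The new step removes the connectivity assumption: in the absence of heavy sets, a minimal odd set with a small cut has enough unused degree to absorb any orientation of the edges leaving it. In particular, for $d\ge3$ we obtain a proof of Theorem~\ref{cf} that does not use the Goldberg--Seymour theorem.

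Theorem~\ref{detach} has further consequences. For $|V(G)|\ge3$, the \textit{$d$-defective density}
\[
\Gamma_d(G):=\max_{X\subseteq V(G),\ |X|\ge3}\left\lceil\frac{|E(G[X])|}{\lfloor d|X|/2\rfloor}\right\rceil
\]
is a lower bound for $\chi'_d(G)$. The defective Goldberg--Seymour conjecture of~\cite{aboulker2022} is the assertion $\chi'_d(G)\le\max\{\Gamma_d(G),\lceil(\Delta(G)+1)/d\rceil\}$. Its list version reads
\begin{equation}\label{eq:listgs}
\ch'_d(G)\le\max\left\{\Gamma_d(G),\left\lceil\frac{\Delta(G)+1}d\right\rceil\right\}.
\end{equation}
For odd $d\ge3$, we prove \eqref{eq:listgs} when $\mu(G)\le d$, when $g_0(G)\ge5$ and $2\mu(G)\le dg_0(G)-3$, and when $G$ has no small odd cut. The first case includes all simple graphs, and follows from the sharp bound $\ch'_d(G)\le\lceil\Delta(G)/d+\mu(G)/d^2\rceil$.

We leave two questions unanswered. We do not prove \eqref{eq:listgs} in general, and an example at the end of the paper shows that bipartite detachments alone cannot do so. Nor do we prove Theorem~\ref{main} for $d=1$ and $g_0(G)\ge5$. That case would follow from the List Edge Coloring Conjecture, and it would give $\ch'_1(G)\le\Delta(G)+1$ whenever $g_0(G)\ge\Delta(G)$.

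Section~\ref{pre} collects the tools on detachments and orientations and recalls the extremal examples. In Section~\ref{main-result} we prove Theorems~\ref{detach}, \ref{local}, and~\ref{main}, and then derive the applications.

\section{Preliminaries}\label{pre}

Multigraphs are finite and loopless, and loops created by a contraction are discarded. For $X\subseteq V(G)$, let $e_G(X):=|E(G[X])|$, and let $\partial_G(X)$ be the number of edges with exactly one end in $X$. A set is \textit{odd} if it has odd cardinality. In an oriented multigraph, $d^+(v)$ and $d^-(v)$ are the out-degree and in-degree of $v$, and $d^+(v)-d^-(v)$ is its \textit{net out-degree}.

When $k$, $d$, and a multigraph $G$ with $\Delta(G)\le kd$ are fixed, let
\[
\sigma(X):=\sum_{v\in X}\bigl(kd-d_G(v)\bigr)
\qquad\text{and}\qquad
\rho(X):=kd|X|-2e_G(X)=\sigma(X)+\partial_G(X).
\]
With this notation, an odd set $X$ is $(k,d)$-heavy if and only if
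\begin{equation}\label{eq:heavy2}
\rho(X)\le3k-4\qquad\text{and}\qquad\sigma(X)\le k-2.
\end{equation}
Let $G^*$ be obtained from $G$ by adding a new vertex $z$ and joining it to each $v\in V(G)$ by $kd-d_G(v)$ edges. In $G^*$, every vertex of $G$ has degree $kd$, and $\partial_{G^*}(X)=\rho(X)$ for all $X\subseteq V(G)$. An orientation of $G^*$ is \textit{good} if $k$ divides $d^+(v)$ for every $v\in V(G)$. No condition is imposed at $z$.

Good orientations lead to list colorings through Galvin's theorem.

\begin{theorem}[Galvin~\cite{galvin1995}]\label{galvin}
Every bipartite multigraph of maximum degree at most $k$ has a proper edge coloring from any lists of size $k$.
\end{theorem}

\begin{lemma}\label{lemma:good}
If $G^*$ has a good orientation, then $G$ has a bipartite $(k,d)$-detachment and $\ch'_d(G)\le k$.
\end{lemma}

\begin{proof}
Let $v\in V(G)$. Both $d^+(v)$ and $d^-(v)=kd-d^+(v)$ are multiples of $k$. Hence the edges of $G^*$ at $v$ can be partitioned into $d$ groups of size $k$, each consisting only of outgoing edges or only of incoming edges. Create one copy of $v$ for each group, and then delete $z$. The result is a $(k,d)$-detachment of $G$. It is bipartite, since every edge joins an outgoing copy to an incoming copy. Given lists of size $k$, color it properly by Theorem~\ref{galvin}. Each color appears at most once at each of the $d$ copies of $v$, so the corresponding coloring of $G$ is $d$-defective.
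\end{proof}

We next state the orientation theorem in the form that we need. Fix an integer $k\ge3$. Let $H$ be a multigraph and let $T\subseteq V(H)$ have even cardinality. A set $A\subseteq V(H)$ is \textit{$T$-odd} if $|A\cap T|$ is odd, and \textit{$T$-even} otherwise. Let
\[
\tau(A):=\begin{cases}k,&\text{if $A$ is $T$-odd},\\0,&\text{if $A$ is $T$-even},\end{cases}
\]
and write $\tau(v)$ for $\tau(\{v\})$. We call $(H,T)$ a \textit{$k$-pair} if $d_H(v)\equiv\tau(v)\pmod2$ for every vertex $v$. In that case $\partial_H(A)\equiv\tau(A)\pmod2$ for every $A\subseteq V(H)$. An orientation is \textit{valid at $v$} if
\[
d^+(v)-d^-(v)\equiv\tau(v)\pmod{2k},
\]
and it is \textit{valid} if it is valid at every vertex.

\begin{theorem}[Lov\'asz, Thomassen, Wu, and Zhang~\cite{lovasz2013} for odd $k$; Hasanvand~\cite{hasanvand2017} for all $k\ge3$]\label{ltwz}
Let $k\ge3$, let $(H,T)$ be a $k$-pair, and let $w\in V(H)$. Suppose that $d_H(w)\le2k-2+\tau(w)$ and that
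\[
\partial_H(A)\ge2k-2+\tau(A)\qquad\text{whenever }\emptyset\ne A\subsetneq V(H)\setminus\{w\}.
\]
Then every orientation of the edges at $w$ that is valid at $w$ extends to a valid orientation of $H$.
\end{theorem}

This is the extension theorem of~\cite[Section~3.2]{hasanvand2017} with the prescribed out-degrees $p(v)=(d_H(v)+\tau(v))/2$ modulo $k$; the quantity $2|\alpha(A)|$ used there equals $\tau(A)$. See also~\cite{li2020}.

We need a variant with no condition on $T$-even sets. Variants of this kind appear in~\cite[Theorem~4.12]{lovasz2013} and~\cite[Section~3.3]{hasanvand2017}, and we include a proof along the same lines. To \textit{lift} two distinct edges $xy$ and $xy'$ is to delete them and, if $y\ne y'$, to add an edge $yy'$. The first lemma is a version of Zhang's splitting lemma~\cite{zhang2002}.

\begin{lemma}\label{lemma:lift}
Let $(H,T)$ be a $k$-pair in which $\partial_H(A)\ge3k-2$ for every $T$-odd set $A$. If $x\notin T$ is not isolated, then two edges at $x$ can be lifted so that this property is preserved.
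\end{lemma}

\begin{proof}
Let $K:=3k-2$ and $\partial:=\partial_H$. The complement of a $T$-odd set is $T$-odd, so it suffices to consider sets $A$ with $x\notin A$. For such a set, lifting $xy$ and $xy'$ lowers $\partial(A)$ by $2$ if $y,y'\in A$, and leaves it unchanged otherwise. Call $A$ \textit{tight} if it is $T$-odd, $x\notin A$, and $\partial(A)=K$. Every $T$-odd set has $\partial(A)\equiv K\pmod2$. It is therefore enough to find two edges $xy$ and $xy'$ such that no tight set contains both $y$ and $y'$.

Fix an edge $xy$. Since $d_H(x)$ is even, there is another edge at $x$, and we are done if no tight set contains $y$. Let $A$ and $B$ be tight sets containing $y$. If $A\cap B$ were $T$-even, then $A\setminus B$ and $B\setminus A$ would be $T$-odd. As the edge $xy$ joins $A\cap B$ to $V(H)\setminus(A\cup B)$, we would have
\[
2K=\partial(A)+\partial(B)\ge\partial(A\setminus B)+\partial(B\setminus A)+2\ge2K+2.
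\]
Thus $A\cap B$ is $T$-odd, and so is $A\cup B$. The inequality $\partial(A\cap B)+\partial(A\cup B)\le\partial(A)+\partial(B)$ now shows that $A\cup B$ is tight. Consequently the union $U$ of all tight sets containing $y$ is tight. If every neighbor of $x$ lay in $U$, then the $T$-odd set $U\cup\{x\}$ would satisfy $\partial(U\cup\{x\})=K-d_H(x)<K$. Hence there is an edge $xy'$ with $y'\notin U$, and we lift $xy$ and $xy'$.
\end{proof}

\begin{lemma}\label{lemma:extend}
Let $k\ge3$, and let $(H,T)$ be a $k$-pair in which $\partial_H(A)\ge3k-2$ for every $T$-odd set $A$. Let $w$ be either an isolated vertex outside $T$ or a vertex of $T$ of degree exactly $3k-2$. Then every orientation of the edges at $w$ that is valid at $w$ extends to a valid orientation of $H$.
\end{lemma}

\begin{proof}
We use induction on $|V(H)|+|E(H)|$. Since $d_H(w)\le2k-2+\tau(w)$, Theorem~\ref{ltwz} applies unless some nonempty set $A\subsetneq V(H)\setminus\{w\}$ satisfies $\partial_H(A)<2k-2+\tau(A)$. Choose such a set minimal under inclusion. By hypothesis, $A$ is $T$-even.

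Suppose that $|A|\ge2$. Contract $A$ to a vertex $a$, and replace $T$ by $T\setminus A$. The resulting $k$-pair satisfies the hypotheses, so by induction the given orientation extends to a valid one. This orients all edges of $H$ outside $H[A]$. Now start again from $H$, contract $V(H)\setminus A$ to a vertex $a'$, and replace $T$ by $T\cap A$. The edges at $a'$ are already oriented. Their orientation is valid at $a'$, because the net out-degree of $a'$ is the negative of that of $a$. Moreover, $a'$ has degree less than $2k-2$, and the minimality of $A$ gives the cut condition of Theorem~\ref{ltwz} for every nonempty proper subset of $A$. That theorem orients $H[A]$ and completes a valid orientation of $H$.

Suppose that $A=\{x\}$, so that $x\notin T$. If $x$ is isolated, delete it and apply induction. Otherwise, lift two edges $xy$ and $xy'$ as in Lemma~\ref{lemma:lift}. They do not both end at $w$, since then $w$ would be a vertex of $T$ whose degree drops below $3k-2$. Hence the degree of $w$ is unchanged. If one of the two edges ends at $w$, give the new edge the same direction at $w$. By induction, the new multigraph has a valid orientation extending the one at $w$. If $y\ne y'$, replace the directed edge $yy'$ by a directed path through $x$. If $y=y'$, orient the two lifted edges in opposite directions. All net out-degrees are preserved, so we obtain the required orientation of $H$.
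\end{proof}

The next lemma connects heavy sets with odd cycles.

\begin{lemma}\label{lemma:heavy}
Let $d\ge3$ be odd, let $\Delta(G)\le kd$, and let $X$ be a $(k,d)$-heavy set. Then $G[X]$ contains an odd cycle, and
$
|X|\,(kd-\Delta(G))\le k-2.
$
\end{lemma}

\begin{proof}
If $G[X]$ were bipartite, its smaller class would have at most $(|X|-1)/2$ vertices. This would give
\[
2e_G(X)\le kd(|X|-1)\le k(d|X|-3),
\]
contrary to \eqref{eq:heavy}. The second assertion follows from $|X|(kd-\Delta(G))\le\sigma(X)$ and \eqref{eq:heavy2}.
\end{proof}

Finally, we recall the extremal examples of Chen and Fiujlaali~\cite{chen2026}. For $\Delta\ge2$ and odd $g_0\ge3$, the \textit{almost full ring graph} $R(\Delta,g_0)$ arises from a cycle with consecutive edges $e_1,\ldots,e_{g_0}$ by giving $e_i$ multiplicity $\lfloor\Delta/2\rfloor$ for odd $i$ and $\lceil\Delta/2\rceil$ for even $i$. It has maximum degree $\Delta$, odd girth $g_0$, and $\lfloor g_0\Delta/2\rfloor$ edges. For odd $d$, a color class has at most $(dg_0-1)/2$ edges, and so
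\begin{equation}\label{eq:ring}
\ch'_d(R(\Delta,g_0))\ge\chi'_d(R(\Delta,g_0))\ge\left\lceil\frac{g_0\Delta-1}{dg_0-1}\right\rceil.
\end{equation}

\section{Proof of the main result}\label{main-result}

\begin{proof}[Proof of Theorem~\ref{detach}]
Fix $k$ and $d$. By Lemma~\ref{lemma:good}, it suffices to show that $G^*$ has a good orientation whenever $\Delta(G)\le kd$ and $G$ has no $(k,d)$-heavy set. Suppose not, and let $G$ be a counterexample of minimum order. Since $d$ is odd, every $v\in V(G)$ satisfies
\begin{equation}\label{eq:net}
k\mid d^+(v)\quad\Longleftrightarrow\quad d^+(v)-d^-(v)\equiv k\pmod{2k}
\end{equation}
in any orientation of $G^*$.

We first dispose of $k\le2$. We then find a minimal odd set $X$ with a small cut in $G^*$, and orient the edges in three stages: those meeting $V(G)\setminus X$, those between $X$ and $z$, and those inside $X$.

\begin{claim}\label{claim:k}
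$k\ge3$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:k}]
For $k=1$, every orientation is good. Let $k=2$, and let $Q$ be a component of $G^*$. Choose a spanning tree of $Q$ with a root $r$, taking $r=z$ if $z\in V(Q)$. Orient the other edges of $Q$ arbitrarily. Working from the leaves toward $r$, orient the tree edges so that every vertex other than $r$ has even out-degree. If $z\notin V(Q)$, then $\rho(V(Q))=\sigma(V(Q))=0$. As $V(Q)$ is not heavy, $|V(Q)|$ is even. Hence $|E(Q)|=d|V(Q)|$ is even, and $r$ also has even out-degree. Thus $G^*$ has a good orientation, a contradiction.
\end{proof}

\begin{claim}\label{claim:small}
Some odd set $X\subseteq V(G)$ satisfies $\rho(X)<3k-2$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:small}]
Suppose not. Let $T$ be whichever of $V(G)$ and $V(G)\cup\{z\}$ has even cardinality. Each vertex of $G$ has degree $kd\equiv k\pmod2$ in $G^*$, and $z$ has degree $\rho(V(G))\equiv k|V(G)|\pmod2$. Hence $(G^*,T)$ is a $k$-pair. If $A$ is $T$-odd, then $A$ or its complement is an odd subset of $V(G)$, and so $\partial_{G^*}(A)\ge3k-2$. Add an isolated vertex $w\notin T$ and apply Lemma~\ref{lemma:extend}. By \eqref{eq:net}, the resulting valid orientation of $G^*$ is good, a contradiction.
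\end{proof}

Choose $X$ as in Claim~\ref{claim:small} and minimal under inclusion. Since $\rho(X)\equiv k\pmod2$, we have $\rho(X)\le3k-4$. As $X$ is not heavy, \eqref{eq:heavy2} gives
\begin{equation}\label{eq:slack}
\sigma(X)\ge k-1.
\end{equation}

\begin{claim}\label{claim:outside}
The edges of $G^*$ outside $G[X]$ can be oriented so that $k\mid d^+(v)$ for every $v\in V(G)\setminus X$ and the number $m$ of edges directed out of $X$ satisfies
\[
2m-\rho(X)\equiv k\pmod{2k}.
\]
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:outside}]
A set satisfying \eqref{eq:heavy} in $G-X$ also satisfies it in $G$, so $G-X$ has no heavy set. By the minimality of $G$, the multigraph $(G-X)^*$ has a good orientation; this is trivial if $X=V(G)$. Now $(G-X)^*$ is exactly the multigraph obtained from $G^*$ by contracting $X\cup\{z\}$ to one vertex. We have therefore oriented all edges of $G^*$ meeting $V(G)\setminus X$, with the required out-degrees on that set.

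It remains to orient the $\sigma(X)$ edges between $X$ and $z$, none of which meets $V(G)\setminus X$. As their directions vary, $m$ takes $\sigma(X)+1$ consecutive values. By \eqref{eq:slack}, one of these values is congruent to the integer $(\rho(X)+k)/2$ modulo $k$, as required.
\end{proof}

Fix an orientation as in Claim~\ref{claim:outside}. Contract $V(G^*)\setminus X$ to a vertex $w$. This vertex has degree $\rho(X)$, all its edges are oriented, and its net out-degree is $\rho(X)-2m\equiv k\pmod{2k}$. Choose $u\in X$ and add $(3k-2-\rho(X))/2$ pairs of oppositely directed edges between $u$ and $w$. Call the resulting multigraph $H$, and let $T:=V(H)=X\cup\{w\}$.

The set $T$ has even cardinality, and every degree in $H$ has the parity of $k$. Thus $(H,T)$ is a $k$-pair. Moreover, $d_H(w)=3k-2$, and the orientation of the edges at $w$ is valid at $w$. If $A$ is $T$-odd, then $A$ or its complement is an odd set $Y\subseteq X$. If $Y=X$, then $\partial_H(Y)=3k-2$. Otherwise the minimality of $X$ gives
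\[
\partial_H(Y)\ge\rho(Y)\ge3k-2.
\]
By Lemma~\ref{lemma:extend}, the orientation at $w$ extends to a valid orientation of $H$. Deleting the added pairs of edges changes no net out-degree. We have thus oriented $G[X]$ so that every vertex of $X$ has net out-degree congruent to $k$ modulo $2k$ in $G^*$. By \eqref{eq:net} and Claim~\ref{claim:outside}, this orientation of $G^*$ is good, contradicting the choice of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
Let $k$ be the stated upper bound. Then $\Delta(G)\le kd$, and every odd cycle $C$ satisfies
\[
\sigma(V(C))=kd|V(C)|-\sum_{v\in V(C)}d_G(v)\ge k-1.
\]
If $X$ were a $(k,d)$-heavy set, then $G[X]$ would contain an odd cycle $C$ by Lemma~\ref{lemma:heavy}. This would give $\sigma(X)\ge\sigma(V(C))\ge k-1$, contrary to \eqref{eq:heavy2}. Hence Theorem~\ref{detach} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
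Write $\Delta:=\Delta(G)$ and $g_0:=g_0(G)$, and let $p:=\lceil(g_0\Delta-1)/(dg_0-1)\rceil$. The inequality $g_0\Delta-1\le p(dg_0-1)$ can be rewritten as
\[
g_0(pd-\Delta)\ge p-1.
\]
Since $p\ge1$, this shows that $\lceil\Delta/d\rceil\le p$. If $C$ is an odd cycle of length $\ell$, then $\ell\ge g_0$, so $\ell(pd-\Delta)\ge p-1$ and
\[
\sum_{v\in V(C)}d_G(v)-1\le\ell\Delta-1\le p(d\ell-1).
\]
Theorem~\ref{local} now gives $\ch'_d(G)\le p$. By \eqref{eq:ring}, equality holds for $R(\Delta,g_0)$.
\end{proof}

We turn to the applications of Theorem~\ref{detach}. The first takes the multiplicity into account. For comparison, Hakimi and Kariv~\cite{hakimi1986} proved that $\chi'_d(G)\le\lceil(\Delta(G)+\mu(G))/d\rceil$.

\begin{corollary}\label{cor:mu}
Let $d\ge3$ be odd, and let $G$ be a loopless multigraph with maximum degree $\Delta$ and maximum multiplicity $\mu\ge1$.
\begin{enumerate}
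\item[(i)] We have $\ch'_d(G)\le\lceil\Delta/d+\mu/d^2\rceil$. Equality holds for the complete multigraph $\mu K_n$ whenever $n\ge\max\{3,\mu\}$ is odd.
\item[(ii)] If $G$ is non-bipartite with odd girth $g_0\ge5$, then
\[
\ch'_d(G)\le\left\lceil\frac{\Delta}{d}+\frac{2\mu}{d(dg_0-3)}\right\rceil.
\]
\end{enumerate}
In particular, $\ch'_d(G)\le\lceil(\Delta+1)/d\rceil$ if $\mu\le d$, or if $g_0\ge5$ and $2\mu\le dg_0-3$. In these cases $\ch'_d(G)=\chi'_d(G)=\lceil\Delta/d\rceil$ whenever $d$ does not divide $\Delta$.
\end{corollary}

\begin{proof}
In each part, let $k$ be the stated bound and let $c:=kd-\Delta$. By Theorem~\ref{detach}, it is enough to rule out a $(k,d)$-heavy set $X$. For such a set, Lemma~\ref{lemma:heavy} gives $k>c|X|$.

In (i), we have $c\ge\mu/d$, and hence $kd>\mu|X|$. By \eqref{eq:heavy},
\[
2e_G(X)>k(d|X|-3)\ge kd(|X|-1)\ge\mu|X|(|X|-1),
\]
which is impossible. For $\mu K_n$ with $n$ odd, counting edges gives $\chi'_d(\mu K_n)\ge\mu n(n-1)/(dn-1)$. If $n\ge\max\{3,\mu\}$, then
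\[
0<\frac{\mu(n-1)}d+\frac{\mu}{d^2}-\frac{\mu n(n-1)}{dn-1}=\frac{\mu(d-1)}{d^2(dn-1)}<\frac1{d^2}.
\]
Since $\mu(n-1)/d+\mu/d^2$ is an integer multiple of $1/d^2$, it has the same ceiling as $\mu n(n-1)/(dn-1)$. This proves the statement about equality.

In (ii), we have $c(dg_0-3)\ge2\mu$. By Lemma~\ref{lemma:heavy}, $G[X]$ contains an odd cycle. Let $C$ be a shortest one, and let $\ell\ge g_0$ be its length. We claim that each $x\in X$ has at most two neighbors on $C$. This is clear for $x\in V(C)$, since $C$ has no chord. If $x\notin V(C)$ had three neighbors on $C$, they would divide $C$ into three paths, one of which has odd length. That path forms an odd cycle with $x$, so its length is at least $\ell-2$. The other two paths would then be single edges, and $G$ would contain a triangle. This proves the claim, and therefore $\sum_{v\in V(C)}d_{G[X]}(v)\le2\mu|X|$. On the other hand, $\rho(X)$ is the sum of the nonnegative terms $kd-d_{G[X]}(v)$ over $v\in X$. Hence
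\[
\sum_{v\in V(C)}d_{G[X]}(v)\ge kd\ell-\rho(X)>k(dg_0-3)>c|X|(dg_0-3)\ge2\mu|X|,
\]
a contradiction. The final statements follow from (i), (ii), and $\chi'_d(G)\ge\lceil\Delta/d\rceil$.
\end{proof}

The second application determines $\ch'_d(G)$ exactly. For related factorization theorems without lists, see~\cite{thomassen2020,hasanvand2019}.

\begin{corollary}\label{cor:cuts}
Let $d\ge3$ be odd, and let $G$ be a loopless multigraph with at least three vertices and at least one edge. If $\partial_G(X)\ge3\Delta(G)/d$ for every odd set $X\subsetneq V(G)$ with $|X|\ge3$, then
\[
\ch'_d(G)=\chi'_d(G)=\max\left\{\Gamma_d(G),\left\lceil\frac{\Delta(G)}d\right\rceil\right\}.
\]
In particular, this holds for every $r$-regular $r$-edge-connected multigraph of order at least three, where $r\ge1$.
\end{corollary}

\begin{proof}
Write $\Delta:=\Delta(G)$, and let $k$ be the stated maximum, so that $k\le\chi'_d(G)$. Suppose that $X$ is $(k,d)$-heavy. Then $|X|\ge3$ by Lemma~\ref{lemma:heavy}. If $X\ne V(G)$, then
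\[
\rho(X)=\partial_G(X)+\sigma(X)\ge\frac{3\Delta}d+3(kd-\Delta)\ge\frac{3\Delta}d+3\left(k-\frac{\Delta}d\right)=3k,
\]
contrary to \eqref{eq:heavy2}. If $X=V(G)$, then $k\ge\Gamma_d(G)$ gives $\sum_{v\in X}d_G(v)=2e_G(X)\le k(d|X|-1)$, contrary to \eqref{eq:heavy}. Thus $\ch'_d(G)\le k$ by Theorem~\ref{detach}.
\end{proof}

We end with an example showing that \eqref{eq:listgs} cannot always be obtained from a bipartite detachment. Take three disjoint triangles with all multiplicities equal to $8$, and join each two of them by one edge, so that the three joining edges form a matching. The resulting multigraph $G$ has $\Delta(G)=17$. A set of three vertices spans at most $24$ edges, and a set of $n\ge4$ vertices spans at most $\lfloor17n/2\rfloor\le6\lfloor3n/2\rfloor$ edges. Hence the right side of \eqref{eq:listgs} equals $6$ for $d=3$.

Suppose that $G$ has a bipartite $(6,3)$-detachment. Of the nine copies arising from one triangle, at most four lie on one of the two sides. These copies meet all $24$ edges of the triangle, so there are exactly four of them and they meet no other edge. The two joining edges at this triangle are therefore attached on the side containing the other five copies. It follows that any two triangles have their five copies on opposite sides, which is impossible for three triangles.

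\end{document}
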